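# Tree cumulants and the hardness of maximum likelihood on a fixed tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of choosing the branch lengths of a given phylogenetic tree so as to maximize the likelihood of an alignment. The search for the best tree has been known to be NP-hard since 2005, but the complexity of this inner problem was left open. We show that it is NP-hard for the two-state symmetric, Jukes–Cantor and Kimura models, on trees of any prescribed shape. Even the log-likelihood ratio against independence is NP-hard to approximate within a factor $n^{1-\varepsilon}$, where $n$ is the number of leaves. For general time-reversible models with given state frequencies, the same holds under randomized reductions. The proof expands the likelihood in tree cumulants. Their product form reduces the log-likelihood near independence to a quadratic function of the pairwise correlations, and an explicit alignment of polynomial size keeps the maximum in this region. We illustrate the construction on the quartet tree.

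## 1. Introduction

Markov processes on trees are the standard models of molecular evolution, and they are usually fitted by maximum likelihood [7]. When the tree and its branch lengths are given, the likelihood can be evaluated in linear time. Maximizing it involves an outer search over trees and, for each tree, an inner optimization of the branch lengths. Chor and Tuller [3] and Roch [14] proved that the combined problem is NP-hard. Their reductions encode the difficulty in the choice of the tree. Chor and Tuller left open the complexity of the inner problem, which they called *small maximum likelihood*. Its counterpart for parsimony is solvable in linear time [8].

The inner problem is known not to be concave. Steel [15] and Chor, Hendy, Holland and Penny [2] found alignments with several maxima on a quartet. Dinh and Matsen [5] showed that, under the Kimura model, the likelihood can be multimodal in a single branch length. In the other direction, Clancy, Lyu and Roch [4] proved strong concavity of the population log-likelihood near the true parameter in the two-state model with short branches. To our knowledge, none of this work gives a complexity lower bound on a fixed tree. In this paper we prove that small maximum likelihood is NP-hard, whatever the shape of the tree, and that it is hard to approximate.

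Our main tool is the coordinate system introduced by Zwiernik and Smith [16] to study the identifiability of binary tree models. They replaced moments by *tree cumulants*, defined through the lattice of edge partitions, and showed that each tree cumulant is a product of parameters over a subtree. We use this product form, for any number of states, to bound all higher interactions in terms of the pairwise ones.

The tripod shows why this helps. Take the two-state symmetric model with states $\pm1$ and edge correlations $\lambda_1,\lambda_2,\lambda_3\in[0,1]$. The ratio of the probability of $x$ to its probability under independence is
$$f(x)=1+\lambda_1\lambda_2x_1x_2+\lambda_1\lambda_3x_1x_3+\lambda_2\lambda_3x_2x_3 .$$
Suppose that the average of $x_ix_j$ over the data is $\delta w_{ij}$, with $\delta$ small. If all products $\lambda_i\lambda_j$ are $O(\delta)$, then the average of $\log f$ is
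$$\sum_{i<j}\Big(\delta w_{ij}\lambda_i\lambda_j-\tfrac12\lambda_i^2\lambda_j^2\Big)+O(\delta^3).\tag{1}$$
A positive $w_{ij}$ rewards a correlation between $i$ and $j$, and a very negative one forbids it. With many leaves, the maximization of (1) therefore resembles the nonnegative quadratic program of Motzkin and Straus [11] for the largest clique in a graph.

Two obstacles stand in the way of a reduction. First, a binary tree has inner edges, whose lengths we do not control. We deal with them by using the fact that a threshold graph of a tree metric is sparse unless it contains a large clique. Second, an alignment of polynomial size contains only a tiny fraction of all site patterns. Parameters far from the range of (1) might fit it much better. We exclude this by a construction that uses one group element for each level of a balanced decomposition of the tree.

Section 2 describes the models and the problem. Section 3 develops the expansion in tree cumulants. Section 4 constructs alignments that confine the maximum to a neighbourhood of independence. Section 5 gives the reduction and states the main theorems, and Section 6 works through the quartet.

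## 2. Reversible models on trees

### 2.1. Preliminaries on trees

A *tree* $T=(V,E)$ has leaf set $[n]$, with $n\ge3$, and no nodes of degree two. It is *binary* if all inner nodes have degree three. We assume that $T$ is binary until Theorem 5.2.

For $W\subseteq[n]$ with $|W|\ge2$, let $T(W)$ be the subtree spanned by $W$. After its nodes of degree two are suppressed, it has $2|W|-3$ edges. A *split* of $W$ is a partition $A|A'$ obtained by deleting one edge of $T(W)$, called the *separating edge*. We need two standard facts.

- **(T1)** The set $W$ has a cyclic order $i_1,\dots,i_s,i_{s+1}=i_1$ such that every edge of $T(W)$ lies on exactly two of the paths from $i_r$ to $i_{r+1}$. To obtain it, walk around a plane drawing of $T(W)$.
- **(T2)** The set $W$ has a split in which both parts have at most $2|W|/3$ elements. Otherwise, direct each edge towards its larger side. At a sink, each of the three branches would contain fewer than $|W|/3$ leaves.

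The graphs in the next lemma are known as leaf powers [13], and it is well known that they are chordal. We include the short argument.

**Lemma 2.1.** *Give the edges of $T$ finite nonnegative lengths, and let $N$ be the graph on $[n]$ that joins two leaves when their distance is less than a fixed number. If no clique of $N$ has more than $\omega$ vertices, then $N$ has at most $n(\omega-1)$ edges.*

*Proof.* Write $d$ for the distance and fix a node $r$. In any nonempty set of leaves, choose a leaf $i$ furthest from $r$. Let $j,l$ be two neighbours of $i$ in this set, and let $v$ be the node where the paths between $i,j,l$ meet. The path from $r$ to one of $j,l$, say $j$, passes through $v$. Hence
$$d(r,v)+d(v,j)=d(r,j)\le d(r,i)\le d(r,v)+d(v,i).$$
It follows that $d(j,l)\le d(i,l)$, so $j$ and $l$ are adjacent. Thus $i$ and its neighbours in the set form a clique, and $i$ has at most $\omega-1$ such neighbours. Remove $i$ and repeat. ∎

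### 2.2. Models defined by a rate matrix

Fix a set $S$ of $k\ge2$ states and a distribution $\pi$ on $S$ with positive rational entries. Put $c=1/\min_y\pi_y$. Constants implied by $O(\cdot)$ depend only on $\pi$ unless stated otherwise.

A *model* is a nonempty set $\mathcal Q$ of irreducible rate matrices that are reversible with respect to $\pi$. It may consist of one matrix, or of a family from which the matrix is estimated. The model is *group-based* if $S$ is an abelian group and $Q(y,z)$ depends only on $z-y$, for all $Q\in\mathcal Q$. In that case $\pi$ is uniform. The two-state symmetric, Jukes–Cantor and Kimura two- and three-parameter models are group-based.

A matrix $Q\in\mathcal Q$ and branch lengths $t_e\in[0,\infty]$ define a stationary Markov process $(X_v)_{v\in V}$, with transition matrix $M_e=\exp(t_eQ)$ on the edge $e$. Let $\varphi_0=1,\varphi_1,\dots,\varphi_{k-1}$ be an orthonormal eigenbasis of $Q$ in $L^2(\pi)$. Write the eigenvalues as $0,-q_1,\dots,-q_{k-1}$, where $0<q_1\le\dots\le q_{k-1}$. Put
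$$s_a=q_a/q_1\ge1,\qquad \lambda_e=e^{-q_1t_e}\in[0,1].$$
Let $\lambda_{ij}$ be the product of the $\lambda_e$ along the path from $i$ to $j$, and let $\beta=\max_{i<j}\lambda_{ij}$. Sums over $a$ run from $1$ to $k-1$. We have
$$M_e(y,z)=\pi_z\big(1+R_e(y,z)\big),\qquad R_e(y,z)=\sum_a\lambda_e^{s_a}\varphi_a(y)\varphi_a(z).\tag{2}$$
The kernel $R_e$ is symmetric and has mean zero under $\pi$ in each argument. Since $M_e(y,z)\le1$ and $\sum_a\varphi_a(y)^2\le c$,
$$0\le1+R_e\le c,\qquad |R_e|\le c\lambda_e.\tag{3}$$

For $A\subseteq[n]$, define
$$f_A(x)=\frac{\mathbb P(X_A=x_A)}{\prod_{i\in A}\pi_{x_i}},\qquad f=f_{[n]}.$$
Then $f\le c^n$, and $f_A=1$ if $|A|=1$. Set $Z_i=x_i$ at the leaves, and let the $Z_v$ at the inner nodes be independent with law $\pi$. By (2),
$$f(x)=\mathbb E\prod_{uv\in E}\big(1+R_{uv}(Z_u,Z_v)\big).\tag{4}$$

### 2.3. The likelihood on a fixed tree

An *alignment* $\mathcal D$ is a list of $m$ patterns $x\in S^n$, called *sites*. Repeated sites are written out in full. We write $\mathbb E_{\mathcal D}$ for the average over the sites. Small maximum likelihood is the problem of computing
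$$\Lambda(T,\mathcal D)=\sup_{Q\in\mathcal Q}\ \sup_{t\in[0,\infty]^E}\ \sum_{x\in\mathcal D}\log f(x).\tag{5}$$
This is the maximal log-likelihood minus the log-likelihood under independence, which is explicit. Taking all $t_e=\infty$ shows that $\Lambda\ge0$.

An alignment is *four-wise independent* if any four coordinates of a random site are independent with law $\pi$. Appendix A constructs such an alignment $\mathcal U$ in polynomial time.

## 3. Tree cumulants and the likelihood ratio

### 3.1. Edge partitions

Following [16], an *edge partition* of $A\subseteq[n]$ is a partition whose blocks span pairwise disjoint subtrees. Let $\Pi(A)$ be the set of these partitions. The *support* of a partition is the union of its blocks of size at least two. A partition with a given support $I$ is determined by a subset of the $2|I|-3$ edges of the suppressed tree $T(I)$. Hence at most $(4n)^s$ members of $\Pi(A)$ have support of size $s$.

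Define the *tree cumulants* by $K_B=1$ for $|B|=1$ and
$$K_B(x)=\mathbb E\prod_{uv\in T(B)}R_{uv}(Z_u,Z_v)\qquad\text{for }|B|\ge2 .$$

**Proposition 3.1.** *For every $A\subseteq[n]$,*
$$f_A=\sum_{\nu\in\Pi(A)}\ \prod_{B\in\nu}K_B.\tag{6}$$
*If $|B|=s\ge2$, then $K_B$ has mean zero under $\pi$ in each coordinate of $B$. For the cyclic order in (T1),*
$$|K_B|\le c^{2s}\prod_{r=1}^s\lambda_{i_ri_{r+1}}^{1/2}.\tag{7}$$

*Proof.* Expand (4) as a sum over subsets $F\subseteq E$. If some inner node meets exactly one edge of $F$, the corresponding term vanishes. Otherwise the components of $F$ are disjoint subtrees $T(B)$, and the expectation factors over them. This proves (6) for $A=[n]$.

The mean-zero property is inherited from the kernels on the pendant edges. Averaging over the coordinates outside $A$ now gives (6) in general.

Averaging over a node of degree two in $T(B)$ merges two kernels of the form (2) into one, whose parameter is the product of the two parameters. Thus (3) gives $|K_B|\le c^{2s-3}\prod_{e\in T(B)}\lambda_e$. Apply (T1). ∎

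For $S=\{0,1\}$, the function $K_B$ is the tree cumulant of [16] multiplied by $\prod_{i\in B}(x_i-\pi_1)/(\pi_0\pi_1)$. Identity (6) is then the inversion formula of that paper, written for densities. For group-based models it regroups the Fourier expansion of [6].

The cumulants of order two are
$$K_{ij}(x)=\sum_a\lambda_{ij}^{s_a}\varphi_a(x_i)\varphi_a(x_j).$$
Over a four-wise independent alignment $\mathcal D$ they are pairwise orthogonal, and
$$\mathbb E_{\mathcal D}K_{ij}^2=\sum_a\lambda_{ij}^{2s_a}\ge\lambda_{ij}^2.\tag{8}$$

### 3.2. Expansions near independence

Suppose that $\lambda_{ij}\le h^2$ for all distinct $i,j\in A$, and put $\eta=4c^2nh$. By (7), the terms of (6) with support of size $s$ have total absolute value at most $\eta^s$. Both lemmas below rest on this bound.

**Lemma 3.2.** *Suppose that $n\beta^{1/2}\le1/(16c^2)$. Then, at every pattern,*
$$\log f=\sum_{i<j}K_{ij}+O(n^3\beta^{3/2}).\tag{9}$$
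*If $\mathcal D$ is four-wise independent, then*
$$\mathbb E_{\mathcal D}\log f=-\frac12\sum_{i<j}\sum_a\lambda_{ij}^{2s_a}+O(n^5\beta^{5/2}).\tag{10}$$

*Proof.* Take $h=\beta^{1/2}$, so that $\eta\le1/4$. Put $u=f-1$ and $L=\sum_{i<j}K_{ij}$. Then $|u|\le2\eta^2\le1/8$ and $u=L+O(\eta^3)$, which gives (9).

For (10), write $\log f=u-u^2/2+O(\eta^6)$. Terms of (6) with support of size two, three or four have mean zero over $\mathcal D$, so $\mathbb E_{\mathcal D}u=O(\eta^5)$. Finally, $u^2=L^2+O(\eta^5)$, and (8) evaluates $\mathbb E_{\mathcal D}L^2$. ∎

We also need an expansion that allows strong correlation across one split. For a split $\sigma=A|A'$ of $W$, put
$$g_\sigma=\frac{f_W}{f_Af_{A'}}-1,\qquad \beta_\sigma=\max_{i\in A,\,j\in A'}\lambda_{ij}.$$
Making the separating edge infinitely long turns $f_W$ into $f_Af_{A'}$. By (3), therefore, $1+g_\sigma\le c$.

**Lemma 3.3.** *Suppose that $nh\le1/(16c^2)$, and that $\lambda_{ij}\le h^2$ for all pairs within $A$ and all pairs within $A'$. Then*
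$$g_\sigma=\sum_{i\in A,\,j\in A'}K_{ij}+O(n^3h\beta_\sigma).$$

*Proof.* Call a block *crossing* if it meets both $A$ and $A'$. The terms of $f_W$ without a crossing block sum to $f_Af_{A'}$. Every other term has exactly one crossing block $B$, because $T(B)$ contains the separating edge.

In the cyclic order of $B$, exactly two consecutive pairs cross the split. So (7) gives $|K_B|\le c^{2|B|}\beta_\sigma h^{|B|-2}$. A term with a crossing block and support of size $s$ is thus at most $c^{2s}\beta_\sigma h^{s-2}$ in absolute value. Summing over $s\ge3$ gives
$$f_W-f_Af_{A'}=\sum_{i\in A,\,j\in A'}K_{ij}+O(n^2\eta\beta_\sigma).$$
The displayed sum is $O(n^2\beta_\sigma)$. Divide by $f_Af_{A'}=1+O(\eta^2)$ to finish. ∎

## 4. Null designs

From now on, $n$ is larger than a constant depending on $\pi$, and
$$h=n^{-6},\qquad\delta=n^{-30}.$$
We have not tried to optimize these exponents.

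**Definition 4.1.** An alignment $\mathcal D_0$ is a *null design* for $T$ if it is four-wise independent and, for all $Q\in\mathcal Q$ and all branch lengths,
$$\beta>h^2\quad\Longrightarrow\quad\mathbb E_{\mathcal D_0}\log f\le-\frac{h^4}{8c^2}.\tag{11}$$

To verify (11) we use the following consequence of Taylor's theorem:
$$\log(1+g)\le g-\frac{g^2}{2c^2}\qquad\text{for }-1<g\le c-1.\tag{12}$$

**Proposition 4.2.** *For a group-based model, a null design for any given binary tree can be constructed in deterministic polynomial time.*

*Proof.* Split $[n]$ by (T2), then split each part by (T2), and continue until only singletons remain. Call the first split level one, the splits of its parts level two, and so on. There are $d\le\log_{3/2}n$ levels. In each split $A|A'$, designate $A$ as the first part.

For $u\in\mathcal U$ and $z=(z_1,\dots,z_d)\in S^d$, define a pattern by
$$x_i=u_i+\sum_{l=1}^d z_l\,\mathbf 1[\,i\text{ lies in the first part of a split of level }l\,].$$
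Let $\mathcal D_0$ list these patterns. It has $k^d|\mathcal U|$ sites, which is polynomial in $n$. It is four-wise independent because it is a union of translates of $\mathcal U$.

Fix $Q$ and the branch lengths. We may assume that $f>0$ at every site, since otherwise (11) is trivial. The definition of $g_\sigma$ telescopes to
$$\log f=\sum_\sigma\log(1+g_\sigma),\tag{13}$$
where the sum runs over all splits of the decomposition.

We claim that $\mathbb E_{\mathcal D_0}g_\sigma=0$ for each $\sigma=A|A'$. Let $v$ be the endpoint of the separating edge on the side of $A$. For $b\in S$, write $x_A+b$ for the result of adding $b$ to every coordinate of $x_A$. The Markov property and translation invariance give
$$\mathbb P(X_A=x_A+b,\ X_{A'}=x_{A'})=\sum_y\mathbb P(X_A=x_A\mid X_v=y-b)\,\mathbb P(X_v=y,\ X_{A'}=x_{A'}).$$
The average of the right side over $b$ is $\mathbb P(X_A=x_A)\,\mathbb P(X_{A'}=x_{A'})$. Moreover, $\mathbb P(X_A=x_A+b)$ does not depend on $b$. So $g_\sigma(x_A+b,x_{A'})$ has average zero over $b$. If $\sigma$ has level $l$, then $z_l$ is added to all coordinates in $A$ and to none in $A'$. Averaging over $z_l$ proves the claim.

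By (12) and (13),
$$\mathbb E_{\mathcal D_0}\log f\le-\frac1{2c^2}\sum_\sigma\mathbb E_{\mathcal D_0}g_\sigma^2.$$
Suppose that $\beta>h^2$. Choose a smallest set of the decomposition that contains a pair with $\lambda_{ij}>h^2$, and let $\sigma$ be its split. Then Lemma 3.3 applies, and $\beta_\sigma>h^2$. By that lemma and (8),
$$\big(\mathbb E_{\mathcal D_0}g_\sigma^2\big)^{1/2}\ge\beta_\sigma-O(n^{-3}\beta_\sigma)\ge h^2/2 .$$
This proves (11). ∎

Reusing one random symbol throughout a level of a recursion is a familiar device in derandomization, as in Nisan's generator [12]. Here the symmetry of the model makes the averaging exact. Without this symmetry we use sampling.

**Proposition 4.3.** *For any model, a randomized polynomial-time algorithm produces an alignment that is always four-wise independent. With probability at least $2/3$, it is a null design for all binary trees on $[n]$ simultaneously.*

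Appendix B contains the proof.

## 5. Cliques and the maximum of the likelihood

Let $H$ be a graph on $[n]$ with clique number $\omega\ge2$. Put $w_{ij}=1$ for the edges of $H$ and $w_{ij}=-n^2$ for the other pairs. Let $w=\sum_{i<j}|w_{ij}|$, so that $w\le n^4$. The kernel
$$J(y,z)=\frac{\mathbf 1[y=z]}{\pi_y}-1=\sum_a\varphi_a(y)\varphi_a(z)$$
does not depend on $Q$, and it lies between $-1$ and $c-1$.

For each pair $i<j$, form an alignment $\mathcal D_{ij}$ in which $(x_i,x_j)$ has the rational law
$$\pi_y\pi_z\big(1+\operatorname{sgn}(w_{ij})J(y,z)/c\big).$$
The other coordinates are taken from $\mathcal U$, independently of this pair. Give all the $\mathcal D_{ij}$ the same size, and let $\mathcal D_1$ consist of $|w_{ij}|$ copies of each. In $\mathcal D_{ij}$, every pair other than $\{i,j\}$ has law $\pi\otimes\pi$. Therefore
$$\mathbb E_{\mathcal D_1}K_{ij}=\frac{w_{ij}}{cw}\sum_a\lambda_{ij}^{s_a}.\tag{14}$$

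Let $\mathcal D_0$ be four-wise independent. Define $\mathcal D_H$ to consist of copies of $\mathcal D_0$ with $m_0$ sites in total, together with copies of $\mathcal D_1$ with $cw\delta m_0$ sites in total. If $c'$ is the denominator of $c$, we may take $m_0=c'|\mathcal D_0||\mathcal D_1|/\delta$. So $\mathcal D_H$ has polynomial size whenever $\mathcal D_0$ does.

**Proposition 5.1.** *We have*
$$\Lambda(T,\mathcal D_H)\ge\tfrac1{10}\,\omega^2m_0\delta^2,$$
*and this bound is achieved with all inner edges of length zero. If $\mathcal D_0$ is a null design for $T$, then*
$$\Lambda(T,\mathcal D_H)\le kn\omega\,m_0\delta^2.$$

*Proof.* Put
$$\ell=\frac1{m_0}\sum_{x\in\mathcal D_H}\log f(x)=\mathbb E_{\mathcal D_0}\log f+cw\delta\,\mathbb E_{\mathcal D_1}\log f.$$
When $\beta\le h^2$, equations (9), (10) and (14) give
$$\ell=\sum_a\sum_{i<j}\Big(\delta w_{ij}\lambda_{ij}^{s_a}-\tfrac12\lambda_{ij}^{2s_a}\Big)+O\big(n^5\beta^{5/2}+n^7\delta\beta^{3/2}\big).\tag{15}$$

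*Lower bound.* Set $\lambda_e=1$ on the inner edges. Set $\lambda_e=\delta^{1/2}$ on the pendant edges of a largest clique, and $\lambda_e=0$ on the other pendant edges. Then $\lambda_{ij}=\delta$ within the clique and $\lambda_{ij}=0$ elsewhere. In (15), the terms with $a=1$ sum to $\binom\omega2\delta^2/2\ge\omega^2\delta^2/8$. The terms with $a>1$ are nonnegative, because $\delta^{s_a}\le\delta$. The error is $O(n^{-8}\delta^2)$. Hence $\ell\ge\omega^2\delta^2/10$.

*Upper bound.* If $\beta>h^2$, then (11) and $f\le c^n$ give
$$\ell\le-\frac{n^{-24}}{8c^2}+O(n^{-25})<0.$$

Suppose that $\beta\le h^2$. The first error in (15) is $O(\beta^2/n)$, and so it is at most $\beta^2/8$. By Young's inequality, the second is at most
$$\beta^2/8+O\big((n^7\delta)^4\big)\le\beta^2/8+\delta^2 .$$
Since $\sum_a\sum_{i<j}\lambda_{ij}^{2s_a}\ge\beta^2$, we obtain
$$\ell\le\delta^2+\sum_a\sum_{i<j}\Big(\delta w_{ij}\lambda_{ij}^{s_a}-\tfrac14\lambda_{ij}^{2s_a}\Big).\tag{16}$$

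Fix $a$. To bound the inner sum we may assume, by continuity, that all branch lengths are finite. Let $N_\tau$ be the graph of pairs with $\lambda_{ij}^{s_a}>\tau$. The inner sum equals
$$\int_0^\infty\sum_{ij\in N_\tau}\Big(\delta w_{ij}-\frac\tau2\Big)\,d\tau.\tag{17}$$
The integrand is nonpositive for $\tau\ge2\delta$. It is also nonpositive when $N_\tau$ contains a pair that is not an edge of $H$, because $\binom n2<n^2$.

In the remaining case, $N_\tau$ is a subgraph of $H$. It is defined by a threshold on the tree distance, so it has at most $n(\omega-1)$ edges by Lemma 2.1. Thus (17) is at most
$$n(\omega-1)\int_0^{2\delta}\Big(\delta-\frac\tau2\Big)\,d\tau=n(\omega-1)\delta^2.$$
By (16), $\ell\le\delta^2+(k-1)n(\omega-1)\delta^2\le kn\omega\delta^2$. ∎

We can now state the main results. The trees in the two theorems and the corollary need not be binary. Fix $0<\varepsilon<1$, and consider the following promise problem:

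> $(\mathrm{P}_\varepsilon)$ Given a tree $T$ with $n$ leaves, an alignment $\mathcal D$ and a rational number $\alpha>0$, decide whether $\Lambda(T,\mathcal D)\le\alpha$ or $\Lambda(T,\mathcal D)\ge n^{1-\varepsilon}\alpha$.

**Theorem 5.2 (Hardness on a fixed tree: the group-based case).** *For every group-based model, $(\mathrm P_\varepsilon)$ is NP-hard under deterministic polynomial-time reductions. This remains true when $T$ is restricted to any one sequence of trees $T_3,T_4,\dots$, where $T_n$ has $n$ leaves and is constructible in time polynomial in $n$.*

In particular, small maximum likelihood is NP-hard on caterpillars and on balanced binary trees, already for the two-state symmetric model.

**Theorem 5.3 (Hardness on a fixed tree: the reversible case).** *For every model, $(\mathrm P_\varepsilon)$ has no polynomial-time algorithm unless $\mathrm{NP}=\mathrm{ZPP}$. This too remains true on any one sequence of trees as in Theorem 5.2.*

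**Corollary 5.4.** *Assume that $\mathrm P\ne\mathrm{NP}$ for a group-based model, or that $\mathrm{NP}\ne\mathrm{ZPP}$ for a general model. Then no polynomial-time algorithm computes the maximal log-likelihood of $m$ sites on a given tree within additive error $(nm)^{1-\varepsilon}$. For a fixed rational $Q$, no such algorithm finds branch lengths whose log-likelihood is this close to the maximum.*

The additive bound is close to best possible on binary trees.

**Proposition 5.5.** *Fix a rational $Q$ and $\varepsilon>0$. On binary trees, branch lengths whose log-likelihood is within $\varepsilon nm$ of the maximum can be found in polynomial time.*

These four statements are proved in Appendix C.

## 6. Example: The quartet tree

Consider the two-state symmetric model, with states $\pm1$, on the quartet $12|34$. Let $\lambda_1,\dots,\lambda_4$ be the parameters of the pendant edges and $\lambda_0$ that of the inner edge. The decomposition (13) has three terms, with
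$$g_{1|2}=\lambda_{12}x_1x_2,\qquad g_{3|4}=\lambda_{34}x_3x_4,\qquad g_{12|34}=\frac{\lambda_0(\lambda_1x_1+\lambda_2x_2)(\lambda_3x_3+\lambda_4x_4)}{(1+g_{1|2})(1+g_{3|4})}.$$
Flipping the signs at the leaves $1,2$ negates $g_{12|34}$. Flipping them at the leaves $1,3$ negates the other two functions. So $\Lambda=0$ for every alignment that is invariant under both flips, even if it has only four sites. On a larger tree, the same mechanism needs only $O(\log n)$ flips.

Now let $H$ be the cycle with edges $13,32,24,41$, so that $w_{12}=w_{34}=-16$. The leading term of (15) is
$$\Phi=\sum_{i<j}\Big(\delta w_{ij}\lambda_{ij}-\tfrac12\lambda_{ij}^2\Big),$$
where we regard $\delta$ as a small free parameter. The product form gives
$$\lambda_{12}\lambda_{34}\ge\lambda_{13}\lambda_{24}=\lambda_{14}\lambda_{23}.$$
Hence a threshold graph that avoids both $12$ and $34$ contains no two disjoint edges, and so has at most two edges. Integrating over the threshold, as in (17), yields $\Phi\le\delta^2$.

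Taking $\lambda_0=\lambda_3=1$, $\lambda_1=\lambda_2=\delta$ and $\lambda_4=0$ gives $\Phi=\delta^2-O(\delta^3)$. By symmetry there are four such points. Each has about twice the value obtained from a single clique of $H$. This explains why the upper bound in Proposition 5.1 involves $n\omega$ rather than $\omega^2$, and why we use the hardness of *approximating* the clique number.

## 7. Discussion

Tree cumulants were introduced to describe the fibers of a parametrization. Here their product form has served as a quantitative estimate: near independence, it reduces the likelihood on any tree to a problem about threshold graphs of a tree metric. As a result, maximum likelihood remains hard after the tree has been chosen. This separates it from parsimony.

The results concern the worst case. In our instances the good solutions have pendant branches of length at least of order $\log n$, so there is no conflict with the local concavity proved in [4]. We have not settled the version in which all branch lengths are bounded by a constant. Nor do the proofs cover estimated state frequencies, rate variation across sites, or unrestricted transition matrices.

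For reversible models that are not group-based, our reduction is randomized. Randomness enters only through Proposition 4.3, so an explicit null design for these models would give deterministic NP-hardness.

## Appendix A: Four-wise independent alignments

We use the usual construction from linear codes; compare [1]. Let $b$ be the least common denominator of the entries of $\pi$, and put $r=3\lceil\log_2n\rceil+4$. For each prime $p$ dividing $b$, choose $n$ vectors in $\mathbb F_p^r$ such that any four are linearly independent. This can be done greedily in polynomial time, since at most $n^3p^3<p^r$ vectors are forbidden at each step.

By the Chinese remainder theorem, there are $v_1,\dots,v_n\in(\mathbb Z/b)^r$ that reduce to the chosen vectors modulo each $p$. Let $\widetilde{\mathcal U}$ list the vectors $(\langle v_i,y\rangle)_{i\in[n]}$ for $y\in(\mathbb Z/b)^r$. The map from $y$ to any four coordinates is surjective modulo each $p$, and hence modulo $b$. These four coordinates are therefore uniformly distributed.

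Choose a map $\psi:\mathbb Z/b\to S$ that sends the uniform distribution to $\pi$. Applying $\psi$ coordinatewise to $\widetilde{\mathcal U}$ gives $\mathcal U$. It has $b^r=n^{O(1)}$ sites.

## Appendix B: Proof of Proposition 4.3

Draw $z^{(1)},\dots,z^{(N)}$ independently and uniformly from $(\mathbb Z/b)^n$, where $N=n^{53}$. Let $\mathcal D_0$ be the union of the $N$ blocks $\psi(\widetilde{\mathcal U}+z^{(l)})$. Each block is four-wise independent. The blocks are independent of each other, and each individual site has law $\pi^{\otimes n}$.

Put $F=\log\big((1+f)/2\big)$. Then
$$\tfrac12\log f\le F,\qquad-\log2\le F\le n\log c .$$
Fix a tree and parameters for which $\lambda_{ij}>h^2$ for some pair $i,j$. Apply Jensen's inequality to the coordinates other than $i,j$, and then use (12) and (8). This gives
$$\mathbb E_{\pi^{\otimes n}}F\le\mathbb E_{\pi\otimes\pi}\log\big(1+K_{ij}/2\big)\le-\frac{h^4}{8c^2}.$$
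We use Hoeffding's inequality [10]: the mean of $N$ independent variables, each confined to an interval of length $L$, exceeds its expectation by $\xi$ with probability at most $\exp(-2N\xi^2/L^2)$. Apply it to the block averages of $F$, with $\xi=h^4/(32c^2)$ and $L=O(n)$. It shows that
$$\mathbb E_{\mathcal D_0}F\le-\frac{h^4}{8c^2}+\xi\tag{18}$$
except with probability $\exp(-\Omega(n^3))$.

It remains to make this uniform in the parameters. For a given tree, $f$ is determined by the $k^2(2n-3)$ entries of the kernels $1+R_e$, which lie in $[0,c]$. By (4), changing each entry by at most $\zeta$ within this range changes $f$ by at most $2nc^{2n}\zeta$. The same bound holds for $F$.

Choose $\zeta$ so that $2nc^{2n}\zeta=\xi$, and divide the cube of entries into cells of side at most $\zeta$. There are $\exp(O(n^2))$ cells, and there are $\exp(O(n\log n))$ binary trees. For each tree, select one model point with $\beta>h^2$ from every cell that contains such a point. By the union bound, (18) holds at all selected points with probability at least $2/3$.

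On this event, every model point with $\beta>h^2$ satisfies
$$\mathbb E_{\mathcal D_0}\log f\le2\,\mathbb E_{\mathcal D_0}F\le2\Big(-\frac{h^4}{8c^2}+2\xi\Big)=-\frac{h^4}{8c^2}.$$
This is (11). ∎

## Appendix C: Proofs of the theorems

We use the following theorem of Zuckerman [17], which derandomizes a result of Håstad [9]. *For each fixed $0<\gamma<1/2$, it is NP-hard to distinguish graphs on $n$ vertices with clique number at least $n^{1-\gamma}$ from those with clique number at most $n^\gamma$.* Graphs of bounded size, and graphs without edges, can be handled directly.

**Proof of Theorem 5.2.** Choose a rational $\gamma$ with $0<\gamma\le\varepsilon/4$. Given a graph $H$ on $[n]$ and any tree $T$ on $[n]$, let $T^*$ be a binary refinement of $T$. Construct a null design for $T^*$ by Proposition 4.2, and form $\mathcal D_H$.

The model on $T$ is obtained from that on $T^*$ by setting some inner branch lengths to zero. Hence both bounds of Proposition 5.1 hold for $T$. Put
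$$\alpha=kn\lfloor n^\gamma\rfloor m_0\delta^2 .$$
If $\omega\le n^\gamma$, then $\Lambda(T,\mathcal D_H)\le\alpha$. If $\omega\ge n^{1-\gamma}$, then
$$\Lambda(T,\mathcal D_H)\ge\frac{n^{1-3\gamma}}{10k}\,\alpha\ge n^{1-\varepsilon}\alpha$$
for all sufficiently large $n$. The construction takes polynomial time, and $T$ was arbitrary. ∎

**Proof of Theorem 5.3.** Use the same reduction, with the alignment of Proposition 4.3 as $\mathcal D_0$. The lower bound in Proposition 5.1 requires only four-wise independence. So a graph with $\omega\ge n^{1-\gamma}$ always gives $\Lambda\ge n^{1-\varepsilon}\alpha$. A graph with $\omega\le n^\gamma$ gives $\Lambda\le\alpha$ with probability at least $2/3$. A polynomial-time algorithm for $(\mathrm P_\varepsilon)$ would therefore imply $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$. ∎

**Proof of Corollary 5.4.** In the reductions above, $\alpha\ge n^{-60}$ and $m$ is polynomial in $n$. For large $n$, the two possible ranges of $\Lambda$ are at least $\alpha$ apart. Repeating the alignment $r$ times multiplies both $\Lambda$ and $m$ by $r$. Some $r$ polynomial in $n$ satisfies $r\alpha>4(nmr)^{1-\varepsilon}$. An estimate with the stated additive error then distinguishes the two cases.

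For fixed rational $Q$, the log-likelihood at given branch lengths can be evaluated within additive error one in polynomial time by the pruning algorithm [7]. So nearly optimal branch lengths would also distinguish the two cases. ∎

**Proof of Proposition 5.5.** In this proof, constants may depend on $Q$. Fix an integer $p$ and root $T$ at a leaf. Repeatedly detach a lowest rooted subtree that has at least $p$ nodes. This deletes at most $2n/p$ edges and leaves components with at most $2p$ nodes each.

Start from nearly optimal branch lengths and make the deleted edges infinitely long. By (3) and (4), this lowers the log-likelihood by at most $(2nm/p)\log c$.

Next, round each remaining length $t\le p$ up to a multiple of $1/p$, and replace each length $t>p$ by $\infty$. With $q=\max_y|Q(y,y)|$, we have the entrywise inequality
$$\exp((t+s)Q)\ge e^{-qs}\exp(tQ)\qquad(s\ge0).$$
For $t>p$, we also have $1+R_e\le1+ce^{-q_1p}$. Thus rounding costs $O(1/p)$ for each edge and each site.

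The log-likelihood is now a sum over the components, and each component has a number of rounded length assignments bounded in terms of $p$. Optimize each component by exhaustive search. The total loss is $O(nm/p)$, which is at most $\varepsilon nm$ for a sufficiently large constant $p$. ∎
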